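\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem*{conjecture*}{Conjecture}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ray}{\mathsf{r}}
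\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PsAut}{PsAut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\dv}{div}

\title{Lifting automorphism groups to universal torsors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth complex projective variety with $H^1(X,\cO_X)=0$. We prove that a finite extension of $\Aut(X)$ acts on the universal torsor of $X$, and that every finitely generated subgroup of $\Aut(X)$ lifts after passing to a finite index subgroup. No invariant measure is assumed.

For Calabi--Yau manifolds we obtain the lifting conjecture of Filip and Tosatti up to a finite extension, for the full group of birational automorphisms. We prove the conjecture as stated for automorphism groups in dimension at most three, for automorphism groups in all dimensions under the cone conjecture, and for birational automorphism groups of hyperk\"ahler manifolds.
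\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $X$ be a smooth complex projective variety with $H^1(X,\cO_X)=0$. Its line bundles assemble into one principal bundle $\cU\to X$ under $\bT=\Hom(\Pic(X),\bC^\times)$, the universal torsor of Colliot-Th\'el\`ene and Sansuc \cite{CTS}. Each automorphism of $X$ lifts to $\cU$, but only up to an element of $\bT$. A group $\Gamma$ of automorphisms therefore determines an extension
\[
1\to \bT\to G_\Gamma\to \Gamma\to 1,
\]
which splits exactly when the action lifts.

For finite $\Gamma$ the class of this extension is a basic invariant in equivariant birational geometry, see e.g.\ Hassett and Tschinkel \cite{HT} or Scavia, Tschinkel and Zhang \cite{STZ}. Infinite groups were considered by Filip and Tosatti \cite{FT}, who made the following conjecture. Here a \emph{Calabi--Yau manifold} is a variety $X$ as above with torsion canonical bundle.

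\begin{conjecture*}[Filip--Tosatti]
If $X$ is a Calabi--Yau manifold, then a finite index subgroup of $\Aut(X)$ lifts to $\cU$, and so does a finite index subgroup of $\Bir(X)$.
\end{conjecture*}

By means of a universal affine bundle, they showed that if $\Gamma\subset\Aut(X)$ preserves a probability measure, then the extension splits modulo the maximal compact subgroup of $\bT$ \cite[\S3.2]{FT}. As far as we know, this is the only earlier general result on the conjecture.

Our main result is Theorem~\ref{thm:finite}, which removes the measure and replaces the compact subgroup by a finite one. \emph{For every $X$, the extension for $\Gamma=\Aut(X)$ splits modulo a finite subgroup of $\bT$.} If $X$ is not uniruled, the same holds for the group of all pseudoautomorphisms, and in particular it holds for $\Bir(X)$ when $X$ is Calabi--Yau. We deduce in Theorem~\ref{thm:fg} that \emph{every finitely generated group of automorphisms of $X$ has a finite index subgroup which lifts.} Filip and Tosatti ask for actions that do not lift on any finite index subgroup \cite[\S1]{FT}; in our setting there are thus no finitely generated examples.

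The Morrison--Kawamata cone conjecture implies that the automorphism group of a Calabi--Yau manifold is finitely generated, so it implies the Conjecture for $\Aut(X)$. The cone conjecture is open already for threefolds. In Theorem~\ref{thm:CY} we prove the Conjecture for $\Aut(X)$ \emph{unconditionally in dimension at most three}, and for $\Bir(X)$ when $X$ is hyperk\"ahler.

The starting point is the idea of \cite{FT} that an invariant measure normalizes the absolute values of the lifts. We apply it over every local field, which forces the obstruction to consist of roots of unity. This requires invariant measures on the $p$-adic points of a non-uniruled variety. We construct them in Proposition~\ref{prop:measure} by adapting Tsuji's supercanonical measure \cite{Tsu}, whose invariance under pseudoautomorphisms over $\bC$ is shown in \cite[\S3.1]{FT}. The combination of $p$-adic integration with a lemma of Tits was used in birational dynamics by Lo~Bianco \cite{LB}. In the rationally connected directions there may be no invariant measure, and Chern classes of the fibers take its place; for finite groups, compare the bounds by Euler characteristics of Duncan and Sharma \cite{DS}.

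\begin{remark*}
We close the introduction with what remains open.
\begin{enumerate}
\item We do not prove the Conjecture in full. For $\Aut(X)$, a counterexample would need a strict Calabi--Yau factor of dimension at least four whose automorphism group is not finitely generated. Such a factor would violate the cone conjecture.
\item For $\Bir(X)$, the remaining question is whether the finite extension of Theorem~\ref{thm:finite} splits over a finite index subgroup. We do not know this in general, even for finitely generated groups.
\item Does Theorem~\ref{thm:finite} hold for pseudoautomorphisms of uniruled varieties?
\end{enumerate}
\end{remark*}

\section{The obstruction to lifting}

\subsection{Setup and statements}

Throughout, $X$ is a smooth connected complex projective variety with $H^1(X,\cO_X)=0$. The group $N:=\Pic(X)$ is finitely generated, and we allow it to have torsion. Set $\bT:=\Hom(N,\bC^\times)$ and let $\bT[d]$ be its $d$-torsion subgroup, which is finite. Let $\mu_\infty\subset\bC^\times$ be the group of roots of unity.

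\subsubsection{The universal torsor}
The universal torsor $\cU\to X$ is the principal $\bT$-bundle such that the line bundle $L_\chi$ associated to a character $\chi\in N$ has class $\chi$. It is unique up to isomorphism \cite{CTS}. It provides associative and commutative identifications $L_\chi\otimes L_{\chi'}=L_{\chi+\chi'}$.

\subsubsection{Lifts}
Let $\PsAut(X)$ be the group of birational self-maps that are isomorphisms in codimension one. It acts on $N$, and it equals $\Bir(X)$ if $K_X$ is nef. A \emph{lift} of $\gamma\in\PsAut(X)$ is a family of isomorphisms $L_\chi\to L_{\gamma\chi}$ covering $\gamma$, defined outside codimension two and compatible with tensor products. It induces a pseudoautomorphism of $\cU$. By Hartogs' theorem, this is regular over any open set on which $\gamma$ is an isomorphism.

Lifts exist by the uniqueness of $\cU$, and two lifts of $\gamma$ differ by an element of $\bT$. So a subgroup $\Gamma\subset\PsAut(X)$ gives an extension
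\begin{equation}\label{eq:ext}
1\to\bT\to G_\Gamma\to\Gamma\to1,\qquad\text{with class }c_\Gamma\in H^2(\Gamma,\bT).
\end{equation}
We say that $\Gamma$ \emph{lifts} if $c_\Gamma=0$, and \emph{virtually lifts} if a finite index subgroup lifts.

\begin{theorem}[Reduction to a finite group]\label{thm:finite}
Let $\Gamma=\Aut(X)$ or, if $X$ is not uniruled, let $\Gamma=\PsAut(X)$. Then $c_\Gamma$ has finite order, and there are an integer $d\geq1$ and a subgroup $\widetilde\Gamma\subset G_\Gamma$ with an exact sequence
\[
1\to\bT[d]\to\widetilde\Gamma\to\Gamma\to1.
\]
In other words, one can choose lifts $\tilde\gamma$ such that $\widetilde{\gamma_1\gamma_2}\cdot\tilde\gamma_2^{-1}\tilde\gamma_1^{-1}\in\bT[d]$ for all $\gamma_1,\gamma_2\in\Gamma$.
\end{theorem}

In particular $\Gamma$ itself acts on $\cU/\bT[d]$ and on the Veronese subring $\bigoplus_{\chi\in dN}H^0(X,L_\chi)$ of the Cox ring.

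\begin{theorem}[Finitely generated groups]\label{thm:fg}
Every finitely generated subgroup of $\Aut(X)$ virtually lifts. If $X$ is not uniruled, so does every finitely generated subgroup of $\PsAut(X)$ that acts by automorphisms on a nonempty Zariski open subset.
\end{theorem}

Both theorems rest on the following statement, which is a variant for groups of the elementary obstruction of \cite{CTS}. It needs no assumption on $H^1$.

\begin{theorem}[Invariant means]\label{thm:mean}
Let $Z$ be a smooth complex projective variety which is not uniruled. There is a $\Bir(Z)$-invariant homomorphism
\[
\mathbf m\colon\bC(Z)^\times\to\bC^\times/\mu_\infty
\]
whose restriction to the constants is the quotient map.
\end{theorem}

\subsection{Invariant measures and means}

\subsubsection{Setup}
Let $K$ be $\bC$ or a finite extension of $\bQ_p$. Let $|\cdot|$ be the absolute value by which $K^\times$ scales Haar measure. Let $Z$ be a smooth projective geometrically irreducible $n$-fold over $K$ with $Z(K)\neq\emptyset$, and fix a smooth positive measure $\nu$ on the compact manifold $Z(K)$.

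A rational $m$-canonical form $s=f\,(dt_1\wedge\dots\wedge dt_n)^m$ defines a measure $|s|^{1/m}=|f|^{1/m}dt$. We use three standard facts (see \cite{Igu} for the $p$-adic case). Proper subvarieties have measure zero. The measure $|s|^{1/m}$ is compatible with pullback by birational maps. Finally, if $h$ is a local equation of a divisor, then $|h|^{-\varepsilon}$ is locally integrable for small $\varepsilon>0$. The last fact implies that $\log|f|\in L^1(\nu)$ for all $f\in K(Z)^\times$.

\begin{proposition}[Invariant measures over local fields]\label{prop:measure}
If $K_Z$ is pseudoeffective, then $Z(K)$ carries a probability measure which has bounded density with respect to $\nu$ and is invariant under all birational self-maps of $Z$ defined over $K$.
\end{proposition}

\begin{proof}
Call a sequence of nonzero rational $m_j$-canonical forms $s_j$ over $K$ \emph{admissible} if $\int|s_j|^{1/m_j}\leq1$ for all $j$, and there are an effective divisor $A$ and integers $a_j\geq0$ with
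\[
\dv(s_j)+a_jA\geq0,\qquad a_j/m_j\to0.
\]
To such a sequence we attach the measure $\limsup_j|s_j|^{1/m_j}$, where the limit is taken on densities. Let $\mathcal M$ be the set of measures so obtained. We show that $\mathcal M$ is invariant, bounded above, and contains a nonzero measure.

\smallskip\noindent\emph{Invariance.}
Write a birational self-map as $\gamma=q_2q_1^{-1}$, with $q_1,q_2\colon W\to Z$ birational morphisms and $W$ smooth. The relative canonical divisor of $q_2$ is effective, so $\dv(q_2^*s_j)+a_jq_2^*A\geq0$. Pushing forward by $q_1$ gives $\dv(\gamma^*s_j)+a_j\,q_{1*}q_2^*A\geq0$. The masses do not change, so $(\gamma^*s_j)$ is admissible and $\gamma^*\mathcal M=\mathcal M$.

\smallskip\noindent\emph{Upper bound.}
Each point of $Z(K)$ has a Zariski neighborhood $U$ with an \'etale map $t\colon U\to\mathbb A^n$. After translating and scaling, $t$ has an analytic inverse on the closed unit polydisc $\bD$ which sends $0$ to the given point. Let $\bD'$ be $\bD$ if $K$ is $p$-adic, and the polydisc of half the radius if $K=\bC$. Fix finitely many such charts for which the sets $\bD'(K)$ cover $Z(K)$.

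Take an admissible sequence. On a chart, $A$ has an analytic equation $h$, which we scale so that $|h|\leq1$ on $\bD$. Write $s_j=u_jh^{-a_j}(dt)^{m_j}$ with $u_j$ analytic on $\bD$. We claim that for large $j$
\begin{equation}\label{eq:submean}
\sup_{\bD'(K)}|u_j|^{1/m_j}\leq C\int_{\bD(K)}|u_j|^{1/m_j}\,dt,
\end{equation}
where $C$ depends only on the chart. For $K=\bC$ this is the submean inequality for plurisubharmonic functions.

Suppose $K$ is $p$-adic, and fix an ample $H$ with $H-K_Z$ ample. A line in $\bD$ parallel to a coordinate axis lies on an irreducible component of an algebraic curve in $U$ obtained by fixing $n-1$ of the $t_i$. By B\'ezout's theorem, the closures of these components have $H$-degree at most a constant $\kappa$. The function $u_j$ represents a global section of $m_jK_Z+a_jA$, and $m_jH-(m_jK_Z+a_jA)$ is ample for large $j$. So on each such line, $u_j$ either vanishes identically or has at most $\kappa m_j$ zeros in the closed unit disc of $\overline K$, counted with multiplicity. In the second case, Weierstrass preparation gives
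\[
|u_j(z)|=c\prod_i|z-\alpha_i|\qquad(z\in\cO_K),
\]
with $|\alpha_i|\leq1$ and at most $\kappa m_j$ factors.

Give $\cO_K$ mass one and put $c_0=-\int_{\cO_K}\log|z|\,dz$. If $\alpha_i'\in\cO_K$ is a closest point to $\alpha_i$, then $|z-\alpha'_i|\leq|z-\alpha_i|\leq1$ on $\cO_K$. Hence $\int\log|z-\alpha_i|\,dz\geq-c_0$, and on the line we get
\[
\sup\log|u_j|\leq\log c\leq\int\log|u_j|\,dz+c_0\kappa m_j.
\]
By Jensen's inequality, $\sup|u_j|^{1/m_j}\leq e^{c_0\kappa}\int|u_j|^{1/m_j}dz$ on every such line. Applying this to the $n$ variables in turn proves \eqref{eq:submean}.

Since $|h|\leq1$, the integral in \eqref{eq:submean} is at most $\int|s_j|^{1/m_j}\leq1$. Therefore
\begin{equation}\label{eq:dom}
|s_j|^{1/m_j}\leq C\,|h|^{-a_j/m_j}\,dt\quad\text{on }\bD'(K)\text{, for large }j.
\end{equation}
It follows that all members of $\mathcal M$ are bounded by one multiple of $\nu$.

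\smallskip\noindent\emph{Nonvanishing.}
Let $A$ be effective and ample. Each $jK_Z+A$ is big, so some multiple $a_j(jK_Z+A)$ has a nonzero section. This gives forms $s_j$ with $m_j=ja_j$ and $\dv(s_j)+a_jA\geq0$. For large $j$ the mass of $|s_j|^{1/m_j}$ is finite and positive. After multiplying $s_j$ by a constant, it lies in $[\delta,1]$, where $\delta>0$ depends only on $K$. The sequence is then admissible. By \eqref{eq:dom} its tail is dominated on each chart by an integrable function $C|h|^{-\varepsilon}$. Fatou's lemma shows that its $\limsup$ has mass at least $\delta$.

\smallskip
The essential supremum of the densities in $\mathcal M$ thus defines a nonzero invariant measure with bounded density. We normalize it to have mass one.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:mean}}
Let $I\subset\bC(Z)^\times$ be the subgroup generated by all $\gamma^*f/f$ with $\gamma\in\Bir(Z)$ and $f\in\bC(Z)^\times$. We claim that $I\cap\bC^\times\subset\mu_\infty$.

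Suppose that $\lambda=\prod_i\gamma_i^*f_i/f_i$ is a constant of infinite order. Choose a finitely generated field $K_0\subset\bC$ over which $Z$, a point of $Z$, and the $\gamma_i$ and $f_i$ are defined. By \cite[Lemma~4.1]{Tits}, $K_0$ embeds in a local field $K$ in which $|\lambda|\neq1$. We may take $K$ to be $\bC$ or $p$-adic. The divisor $K_Z$ is pseudoeffective by \cite{BDPP}, and this property is unaffected by changing the ground field. Let $\mu$ be the measure on $Z(K)$ given by Proposition~\ref{prop:measure}. The functions $\log|f_i|$ are $\mu$-integrable, so
\[
\log|\lambda|=\sum_i\Big(\int\log|f_i|\circ\gamma_i\,d\mu-\int\log|f_i|\,d\mu\Big)=0.
\]
This contradiction proves the claim.

Hence $\bC^\times/\mu_\infty$ injects into $\bC(Z)^\times/I\mu_\infty$. Being divisible, it is a direct summand, and any retraction gives $\mathbf m$.\qed

\subsection{Proofs of the lifting theorems}

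\subsubsection{The obstruction character}
Let $\Gamma$ be any group acting on $N$. For a divisible abelian group $D$ the functor $\Hom(-,D)$ is exact, so
\[
H^2(\Gamma,\Hom(N,D))=\Hom(H_2(\Gamma,N),D),
\]
naturally in $\Gamma$ and $D$. The class of an extension $G$ of $\Gamma$ by $\bT$ is thus the same as a homomorphism $o\colon H_2(\Gamma,N)\to\bC^\times$. We call $o$ the \emph{obstruction character}.

\begin{lemma}[Means control the obstruction]\label{lem:mean}
Let $G$ be an extension of $\Gamma$ by $\bT$ with obstruction character $o$. Let
\[
1\to B\to M\xrightarrow{\deg}N\to0
\]
be an exact sequence of $G$-modules. Suppose that $B$ contains $\bC^\times$ with trivial action, and that $t\in\bT$ acts on $M$ by $m\mapsto t(\deg m)\,m$. If $\phi\colon B\to D$ is a $G$-invariant homomorphism to a divisible group, then $\phi\circ o$ is trivial.
\end{lemma}

\begin{proof}
Extend $\phi$ to a homomorphism $\psi\colon M\to D$. For $g\in G$, the quotient $\psi/(\psi\circ g^{-1})$ is trivial on $B$. This defines a crossed homomorphism $G\to\Hom(N,D)$, whose restriction to $\bT$ is $t\mapsto\phi\circ t$. So the pushout of $G$ along $\bT\to\Hom(N,D)$ splits.
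\end{proof}

For $G=G_\Gamma$, the basic example is the group $M$ of nonzero rational sections of all the $L_\chi$, with $B=\bC(X)^\times$. To prove Theorem~\ref{thm:finite} for uniruled $X$ we need a different $M$.

\subsubsection{Removing torsion}
We begin the proof of Theorem~\ref{thm:finite}. Let $n_0$ be the exponent of the torsion subgroup of $N$, and let $\bT^0$ be the identity component of $\bT$. If $d_0c_\Gamma=0$, then the surjection $\bT\to\bT^0$, $t\mapsto t^{n_0d_0}$, kills $c_\Gamma$. Hence $c_\Gamma$ comes from $H^2(\Gamma,\bT[n_0d_0])$, which gives $\widetilde\Gamma$. It therefore suffices to show that $c_\Gamma$ has finite order.

The restriction $\bT\to\Hom(n_0N,\bC^\times)$ is surjective with kernel $\bT[n_0]$, so it is enough to treat the image of $c_\Gamma$ under it. Until the end of \S\ref{sss:galois} we write $N$ for the free group $n_0N$, write $\bT$ for the corresponding torus, and put $G=G_\Gamma/\bT[n_0]$.

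\subsubsection{Integration along the rationally connected fibers}
Let $X\dashrightarrow Z$ be the maximal rationally connected fibration \cite[IV.5]{Kol96}, with $Z$ smooth and projective. The variety $Z$ is not uniruled \cite{GHS}. Put $F=\bC(Z)$. The generic fiber $X_\eta$ is smooth, projective and rationally connected over $F$.

The subfield $F\subset\bC(X)$ is $\Gamma$-invariant. The scheme $X_\eta$ consists of the points of $X$ whose local ring contains $F$, so $\Aut(X)$ acts on it by $F$-semilinear automorphisms. If $X$ is not uniruled, then $X_\eta=\Spec\bC(X)$ and the same holds for $\PsAut(X)$.

We attach to each line bundle $L$ on $X$ a one-dimensional $F$-vector space $\ell(L)$ as follows. If $\dim X_\eta=0$, let $\ell(L)$ be the generic fiber of $L$ and put $e=1$. Otherwise we use $\chi(X_\eta,\cO)=1$. By Riemann--Roch, some Chern number of $X_\eta$ is nonzero. Let $Y\to X_\eta$ be the bundle of complete flags in the tangent bundle, and let $r=\dim Y$. By the splitting principle, there are tautological line bundles $\xi_1,\dots,\xi_r$ on $Y$, possibly with repetitions, such that
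\[
e:=(\xi_1\cdots\xi_r)\neq0.
\]
Let $\ell(L):=\langle L|_Y,\xi_1,\dots,\xi_r\rangle$ be the Deligne pairing \cite{Del,Elk}, see also \cite[Appendix~A]{BE}. This pairing is functorial for isomorphisms and commutes with base change. It is multiplicative in $L$, compatibly with associativity and commutativity. Multiplication by a scalar $u$ on $L$ induces multiplication by $u^e$ on $\ell(L)$.

In both cases $M:=\bigsqcup_{\chi\in N}\big(\ell(L_\chi)\smallsetminus\{0\}\big)$ is an abelian group, with an exact sequence
\[
1\to F^\times\to M\to N\to0.
\]
The group $\Gamma$ acts canonically on $Y$ and on the $\xi_i$. So this is a sequence of $G$-modules, and $t\in\bT$ acts by $m\mapsto t(\deg m)^em$.

\subsubsection{Removing the identity component}
Let $\Gamma^0=\Aut^0(X)$. It fixes the class of a very ample line bundle, so it is a connected linear algebraic group. Its orbits are therefore unirational, and it acts trivially on $Z$. In particular $\Gamma^0$ is trivial if $X$ is not uniruled.

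A pseudoautomorphism which fixes an ample class is regular, and the stabilizer of such a class is an algebraic group of finite type. Hence $\Gamma':=\Gamma/\Gamma^0$ acts on $N$ with finite kernel.

Let $G^0\subset G$ be the preimage of $\Gamma^0$. It acts trivially on $F^\times$ and on $N$. So it acts on $M$ through a homomorphism $b\colon G^0\to\Hom(N,F^\times)$, with $b(t)=t^e$ on $\bT$. Modulo constants, $b$ gives a homomorphism from $\Gamma^0$ to the free abelian group $\Hom(N,F^\times/\bC^\times)$. This homomorphism is trivial, because $\Gamma^0$ is generated by one-parameter subgroups and these are divisible. Thus $b(G^0)=\bT$.

The subgroup $\ker b$ consists of the elements of $G^0$ acting trivially on $M$, so it is normal in $G$. The quotient $G':=G/\ker b$ is an extension
\[
1\to\bT\to G'\to\Gamma'\to1,
\]
where $G^0/\ker b$ is identified with $\bT$ through $b$. The map $G\to G'$ induces $t\mapsto t^e$ on $\bT$. So $e$ times the class of $G$ is the inflation of the class of $G'$, and it remains to show that the obstruction character $o'$ of $G'$ has finite image.

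Lemma~\ref{lem:mean} applies to $G'$ and $M$, with $\phi$ the mean of Theorem~\ref{thm:mean}. It shows that $o'$ takes values in $\mu_\infty$.

\subsubsection{A uniform bound}\label{sss:galois}
Choose a finitely generated field $K_0\subset\bC$ over which $X$, the fibration $X\dashrightarrow Z$, and line bundles forming a basis of $N$ are defined. The group $\Sigma=\Aut(\bC/K_0)$ acts compatibly on $\Gamma$, $G$ and $M$, and hence on $G'$. It acts trivially on $N$, and it acts on $\bT$ through its action on $\bC^\times$.

For $\gamma\in\Gamma'$ and $\sigma\in\Sigma$, the elements $\gamma$ and $\sigma(\gamma)$ act in the same way on $N$. So $\sigma$ preserves each coset of the finite group $\ker(\Gamma'\to\Aut(N))$. There is therefore an $f\geq1$ such that $\sigma^f$ acts trivially on $\Gamma'$ for all $\sigma\in\Sigma$. As $\sigma^f$ is an automorphism of the extension $G'$, we get $\sigma^f\circ o'=o'$.

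The algebraic numbers in $K_0$ form a number field, so the image of $\Sigma$ in $\Aut(\mu_\infty)$ has finite index, say $i$. If $o'$ takes a value of order $q$, it follows that the exponent of $(\bZ/q\bZ)^\times$ divides $fi$. Only finitely many $q$ have this property. Thus $o'$ has finite image, and Theorem~\ref{thm:finite} is proved.\qed

\subsubsection{Proof of Theorem~\ref{thm:fg}}
Let $\Lambda$ be the given group, and let $U\subset X$ be the open set on which it acts by automorphisms. Its preimage $\widetilde\Lambda\subset\widetilde\Gamma$ is an extension of $\Lambda$ by the finite group $\bT[d]$. So $\widetilde\Lambda$ is a finitely generated group of automorphisms of the complex variety $\cU|_U$. Every such group is residually finite, by Bass and Lubotzky \cite{BL}. Some finite index subgroup of $\widetilde\Lambda$ therefore meets $\bT[d]$ trivially. It maps isomorphically onto a finite index subgroup of $\Lambda$.\qed

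\section{Applications and examples}

\subsection{Calabi--Yau manifolds}

A Calabi--Yau manifold $X$ has a finite \'etale cover which is a product of an abelian variety, hyperk\"ahler manifolds, and strict Calabi--Yau manifolds \cite{Bea1}. Here \emph{strict} means simply connected, of dimension $n\geq3$, with trivial canonical bundle and no holomorphic $i$-forms for $0<i<n$. We call these the \emph{factors} of $X$.

A group is \emph{good}, in the sense of Serre, if it has the same cohomology as its profinite completion for all finite coefficient modules.

\begin{theorem}[Calabi--Yau case]\label{thm:CY}
Let $X$ be a Calabi--Yau manifold.
\begin{enumerate}
\item An extension of $\Bir(X)$ by a finite group $\bT[d]$ acts on $\cU$ by pseudoautomorphisms, lifting the action on $X$.
\item The group $\Aut(X)$ virtually lifts if it is finitely generated. In particular it does so if the cone conjecture holds for the nef cone of $X$.
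\item The group $\Aut(X)$ virtually lifts if each strict Calabi--Yau factor of dimension at least four has a finitely generated automorphism group. In particular it does so whenever $\dim X\leq3$.
\item The group $\Bir(X)$ virtually lifts if its image in $\Aut(N)$ is good. In particular it does so if $X$ is hyperk\"ahler.
\end{enumerate}
\end{theorem}

Part (i) is Theorem~\ref{thm:finite}, since $X$ is not uniruled and $\Bir(X)=\PsAut(X)$. Part (ii) is Theorem~\ref{thm:fg}, since a rational polyhedral fundamental domain for the effective nef cone implies finite generation \cite{Loo}. Parts (iii) and (iv) are proved in \S\ref{ss:CYproof}.

\subsection{Specializing automorphisms of threefolds}

Without finite generation, there might be no prime at which all automorphisms extend to a fixed model. For threefolds we show that they nevertheless act regularly on the special fiber.

For non-ruled surfaces, compare Lieblich and Maulik \cite[Theorem~2.1]{LM}. The geometric picture is Wilson's \cite{Wil}: in a complex family of Calabi--Yau threefolds, the K\"ahler cone can jump only because of a ruled surface. The construction of a flop by an involution is due to Koll\'ar \cite{Kol89}.

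\begin{proposition}[Specialization for threefolds]\label{prop:spec}
Let $O$ be a complete discrete valuation ring of characteristic zero, with algebraically closed residue field $k$ of characteristic $p>5$. Let $\cX$ and $\cX'$ be smooth projective $O$-schemes with geometrically connected three-dimensional fibers and trivial relative canonical bundles. Let $X_0$ and $X_0'$ be the special fibers, and assume $H^2(X_0,\cO_{X_0})=0$.

Then an isomorphism of the generic fibers extends to the generic points of the special fibers, and the induced map $X_0\dashrightarrow X_0'$ is an isomorphism.
\end{proposition}

The proof occupies the rest of this subsection.

\subsubsection{Reduction to one flop}\label{sss:induction}
The special fibers carry nonzero $3$-forms, so they are not ruled. By Matsusaka and Mumford \cite[Theorem~1]{MM}, the map $\cX\dashrightarrow\cX'$ is an isomorphism in codimension one. Choose an effective ample divisor $\cD'$ on $\cX'$ not containing $X_0'$. Let $\cD$ be its strict transform on $\cX$ and put $\Delta=\cD|_{X_0}$. Note that $\cD$ is ample on the generic fiber. We argue by induction on the sum of the coefficients of the effective divisor $\Delta$.

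Suppose first that $\Delta$ is nef. Let $q,q'$ be the projections from the normalized graph to $\cX$ and $\cX'$. The divisor $q^*\cD-q'^*\cD'$ is exceptional for both maps. It is $q'$-nef and its negative is $q$-nef, so it vanishes by the negativity lemma. As $\cD'$ is ample, $q$ contracts no curve, and $\cX\to\cX'$ is a morphism. Its Jacobian does not vanish in codimension one. So it is \'etale, and hence an isomorphism.

From now on $\Delta$ is not nef. We will construct another model $\cX^+$ with the same special fiber and a smaller $\Delta$.

\subsubsection{The contraction}
The pair $(X_0,\varepsilon\Delta)$ is klt for small $\varepsilon>0$, and $K_{X_0}=0$. The cone and contraction theorems hold for projective klt threefolds in characteristic $p>5$ \cite{BW}. They give an extremal ray $\ray$ with $\Delta\cdot\ray<0$, and a contraction $g\colon X_0\to V_0$ onto a normal projective variety which contracts exactly the curves in $\ray$. These curves lie in $\Delta$, so $g$ is birational.

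The variety $V_0$ has trivial canonical class and canonical singularities. Klt threefold singularities are rational for $p>5$ \cite[Corollary~1.3]{ABL}, so $Rg_*\cO_{X_0}=\cO_{V_0}$. By duality, $V_0$ is Cohen--Macaulay.

Since $H^2(X_0,\cO_{X_0})=0$, every line bundle on $X_0$ extends to $\cX$. Let $P$ be an extension of the pullback of an ample line bundle on $V_0$. We have $H^1(X_0,mP)=0$ for large $m$, so the sections of $mP$ extend to $\cX$. They define a contraction $g\colon\cX\to\cV$ onto a normal projective $O$-scheme with special fiber $V_0$.

A curve in the generic fiber of $P$-degree zero would specialize to a nonzero cycle in $\ray$, and so would have negative $\cD$-degree. This is impossible. Thus \emph{$P$ is ample on the generic fiber}, and $g$ is an isomorphism there. In particular $\cX\to\cV$ is small, and $-\cD$ is relatively ample.

Suppose that $g$ contracts a surface $S\subset X_0$ to a point. Then $P^2\cdot S=P\cdot S^2=0$. By the Hodge index theorem on the generic fiber, the extension of $\cO_{X_0}(S)$ to $\cX$ is numerically trivial there. But $S$ has positive degree for a polarization of $\cX$, a contradiction. So the fibers of $g$ have dimension at most one.

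\subsubsection{The fibers move}\label{sss:move}
Let $y\in V_0$ be a closed point whose scheme-theoretic fiber $C=g^{-1}(y)$ is one-dimensional. Let $\fm$ be the maximal ideal of $\cO_{V_0,y}$, and let $\cI=\fm\cO_{X_0}$ be the ideal of $C$.

We have $R^1g_*\cO_{X_0}=0$, and $R^2g_*$ vanishes on all coherent sheaves. So $R^1g_*$ vanishes on every relatively generated coherent sheaf. Applying this to $\cI$ and to the quotients of $\cO_C$ gives
\begin{equation}\label{eq:fiber}
H^0(C,\cO_C)=k,\qquad H^1(C',\cO_{C'})=0\ \text{ for all closed subschemes }C'\subset C.
\end{equation}
Hence $C$ is a connected Cohen--Macaulay curve whose reduced components are smooth and rational.

Consider deformations over $O$ of the simple sheaf $\cO_C$. The tangent space is $\Ext^1_{X_0}(\cO_C,\cO_C)$ and the obstructions lie in $\Ext^2_{X_0}(\cO_C,\cO_C)$. These spaces have the same dimension $a$, by Serre duality. The deformation ring is thus a quotient of $O[[z_1,\dots,z_a]]$ by at most $a$ equations, and it has dimension at least one.

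By \eqref{eq:fiber}, the sections of any deformation of $\cO_C$ form a free module of rank one, and they generate the sheaf. So these deformations are the same as deformations of the subscheme $C\subset\cX$. The Hilbert scheme of $\cX/O$ therefore has positive dimension at $[C]$. Its connected component through $[C]$ has no point of characteristic zero, since $P\cdot C=0$. We obtain a nonconstant flat family $C_t\subset X_0$ through $C$, over an irreducible curve.

For general $t$ we have $H^0(\cO_{C_t})=k$ and $P\cdot C_t=0$. So $C_t$ is a subscheme of one fiber $g^{-1}(y_t)$. If $y_t$ were constant, it would equal $y$. Then $C_t\subset C$ would have the same Hilbert polynomial as $C$, and so $C_t=C$. Hence $y_t$ is not constant.

It follows that $g$ contracts a prime divisor $E\subset X_0$ onto a curve. By the negativity lemma $E\cdot\ray<0$. So $-E$ is ample over $V_0$, and $E$ is the whole exceptional locus.

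\subsubsection{The singularities are double points}
Let $C_\eta$ be the fiber over the generic point of $g(E)$. As in \eqref{eq:fiber}, it is a Cohen--Macaulay curve with $\chi(\cO_{C_\eta})=1$. It lies in a regular two-dimensional localization of $X_0$, where it is a divisor $jE$ with $j\geq1$. Adjunction gives $jE\cdot C_\eta=-2$. Therefore
\[
-E\cdot C=-E\cdot C_t\leq-E\cdot C_\eta\leq2.
\]
As $-E$ has positive degree on each component of $C$, the cycle of $C$ has at most two components counted with multiplicity. By \eqref{eq:fiber}, $C$ is a smooth curve, a union of two smooth curves meeting transversally at one point, or a Cohen--Macaulay double structure on a smooth curve. In the last case its ideal is locally of the form $(u,v^2)$. So $C$ is always a local complete intersection.

The sheaf $\cI/\cI^2$ is then a vector bundle of rank two on a curve, and it is generated by $\fm$. Three general elements $x_1,x_2,x_3\in\fm$ generate it, so they generate $\cI$ over $\Spec\cO_{V_0,y}$. In particular they form a system of parameters at $y$. Their Koszul complex on $X_0\times_{V_0}\Spec\cO_{V_0,y}$ has two nonzero homology sheaves. These are $\cO_C$ in degree zero and, in degree one,
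\[
\ker\big(\cO_C^{\oplus3}\to\cI/\cI^2\big)=\det(\cI/\cI^2)^{-1}\cong\omega_C.
\]
Its derived pushforward is the Koszul complex of the Cohen--Macaulay ring $\cO_{V_0,y}$. Hence
\[
\operatorname{length}\cO_{V_0,y}/(x_1,x_2,x_3)=\chi(\cO_C)-\chi(\omega_C)=2.
\]

Lift the $x_i$ to the normal Cohen--Macaulay ring $\cS=\widehat\cO_{\cV,y}$. Then $\cS$ is finite and free of rank two over the factorial ring $O[[x_1,x_2,x_3]]$. Let $\iota$ be the covering involution. It is $O$-linear. For any Weil divisor $W$ on $\Spec\cS$, the divisor $W+\iota(W)$ is pulled back from the base and so is principal. Thus $\iota$ acts as $-1$ on the class group of $\cS$.

\subsubsection{The flop and its special fiber}
Put $W=g_*\cD$. Since $g$ is small and $-\cD$ is relatively ample, there is an $m\geq1$ such that $\bigoplus_j\cO_\cV(-jmW)$ is generated in degree one and has $\Proj$ equal to $\cX$. Over each ring $\cS$ above, $\iota$ identifies this algebra with $\bigoplus_j\cO_\cV(jmW)$. At the other closed points of $\cV$ the divisor $W$ is Cartier. So the second algebra is also generated in degree one, and we set
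\[
\cX^+:=\Proj_\cV\bigoplus_{j\geq0}\cO_\cV(jmW).
\]
The base changes of $\cX^+$ and $\cX$ to $\Spec\cS$ are isomorphic as $O$-schemes. Hence $\cX^+$ is smooth and projective over $O$, and $\cX^+\to\cV$ is small. It has the same generic fiber as $\cX$ and trivial relative canonical bundle. The strict transform $\cD^+$ of $\cD$ is ample over $\cV$.

We claim that the birational map $X_0\dashrightarrow X_0^+$ of special fibers is an isomorphism. It is an isomorphism in codimension one, because both varieties are smooth and projective with trivial canonical bundle. The transform of an ample divisor on $X_0^+$ has a multiple with no fixed component. Since curves in $\ray$ cover $E$, this transform is nonnegative on $\ray$.

Let $H^+$ be ample on $X_0^+$, with transform $H$. If $H\cdot\ray=0$, then $jH+E$ is negative on $\ray$, although it is the transform of an ample divisor for large $j$. So $H\cdot\ray>0$, and $H$ is ample over $V_0$. Both $X_0$ and $X_0^+$ are then the relative $\Proj$ of $\bigoplus_jg_*\cO_{X_0}(jH)$, which proves the claim.

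Identify $X_0^+$ with $X_0$. The effective divisor $\Delta^+=\cD^+|_{X_0}$ agrees with $\Delta$ away from $E$, so $\Delta^+=\Delta-aE$ for an integer $a$. The inequalities $\Delta^+\cdot\ray>0>\Delta\cdot\ray$ and $E\cdot\ray<0$ force $a>0$. The induction hypothesis of \S\ref{sss:induction} applies to $\cX^+$, and Proposition~\ref{prop:spec} follows.\qed

\subsection{Proofs in the Calabi--Yau case}\label{ss:CYproof}

Let $d$ be the integer given by Theorem~\ref{thm:finite} for $\Bir(X)$. We first prove Theorem~\ref{thm:CY}(iii).

\subsubsection{Choice of a prime}
Choose a Galois \'etale cover $X'=Y_1\times\dots\times Y_s\to X$, where $Y_1$ is an abelian variety (possibly a point) and the other $Y_i$ are the simply connected factors. After replacing $Y_1$ by a further cover, we may assume that $\pi_1(X')$ is characteristic in $\pi_1(X)$. Then every automorphism of $X$ lifts to $X'$. The lifts form a finite extension $\Lambda$ of $\Aut(X)$. A finite index subgroup $\Lambda_1\subset\Lambda$ acts by products of automorphisms of the factors \cite{Bea2}.

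Projective hyperk\"ahler manifolds have finitely generated automorphism groups \cite{CF}. So by our hypothesis, each $Y_i$ with $i>1$ is a strict Calabi--Yau threefold or has a finitely generated automorphism group. Choose a finitely generated ring $R\subset\bC$ containing $1/(30d)$ such that:
\begin{enumerate}
\item $X$, the cover $X'\to X$, and generators of $\Pic(X)$ are defined over $R$;
\item each $Y_i$ has a smooth projective model over $R$, and that of $Y_1$ is an abelian scheme;
\item the models of the strict threefolds have trivial relative canonical bundle, and $H^2(\cO)=0$ on every fiber;
\item for the remaining factors, all automorphisms extend to the model.
\end{enumerate}
By Cassels \cite{Cas}, $R$ embeds in $\bZ_p$ for some prime $p$, and necessarily $p\nmid30d$. Extend this embedding to an identification $\bC=\overline\bQ_p$.

The group $\Lambda$ acts on $\Pic(X)$ with finite kernel, and Galois conjugate elements act in the same way. Each element of $\Lambda$ is therefore defined over an extension of $\bQ_p$ of bounded degree. There are finitely many such extensions, so all of $\Lambda$ is defined over one finite extension $K$ of $\bQ_p$. Let $k$ be its residue field, and let $X'_k$ be the special fiber of the product model. We enlarge $K$ so that $X'_k(k)\neq\emptyset$.

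Each element of $\Lambda_1$ extends to the generic point of $X_k'$ and induces an automorphism of $X'_k$. This can be checked on the factors. It holds for $Y_1$ by the N\'eron property of abelian schemes. It holds for the threefolds by Proposition~\ref{prop:spec}, applied over the completed maximal unramified extension of $K$. For the other factors it holds by the choice of $R$.

As $k$ is finite, a finite index subgroup $\Lambda_0\subset\Lambda_1$ fixes a point $x\in X'_k(k)$ and acts trivially on the cotangent space at $x$.

\subsubsection{A mean that detects roots of unity}
The special fiber defines a valuation $v\colon\bC(X')^\times\to\bQ$. It extends the $p$-adic valuation and has residue field $\bar k(X'_k)$. Choose a homomorphism $\varpi\colon\bQ\to\overline\bQ_p^\times$ which is a section of $v$, and a basis $u_1,\dots,u_n$ of the cotangent space at $x$. Consider the homomorphisms
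\[
\bC(X')^\times\longrightarrow\bar k(X'_k)^\times\longrightarrow\bar k(u_1,\dots,u_n)^\times\longrightarrow\bar k^\times.
\]
The first sends $f$ to the residue of $f/\varpi(v(f))$. The second takes the term of lowest order at $x$. The third takes the leading coefficient in the lexicographic order.

The first map is $\Lambda_0$-equivariant and the second is $\Lambda_0$-invariant. So the composition restricts to a homomorphism $\phi\colon\bC(X)^\times\to\bar k^\times$ which is invariant under the image $\Gamma_0\subset\Aut(X)$ of $\Lambda_0$. This image has finite index.

Let $o$ be the obstruction character of $\Gamma_0$. By Lemma~\ref{lem:mean}, applied to the rational sections of the $L_\chi$, the homomorphism $\phi\circ o$ is trivial. By Theorem~\ref{thm:finite}, the values of $o$ are $d$-th roots of unity. On these $\phi$ is reduction modulo $p$, which is injective because $p\nmid d$. Hence $o$ is trivial and $\Gamma_0$ lifts. This proves Theorem~\ref{thm:CY}(iii).\qed

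\subsubsection{Birational automorphisms}
We now prove Theorem~\ref{thm:CY}(iv). Let $\overline\Gamma\subset\Aut(N)$ be the image of $\Bir(X)$. The group $\widetilde\Gamma$ of Theorem~\ref{thm:finite} is an extension of $\overline\Gamma$ by a finite group $\Phi\supset\bT[d]$. The centralizer of $\Phi$ has finite index in $\widetilde\Gamma$. It is a central extension of a finite index subgroup of $\overline\Gamma$ by the center of $\Phi$.

If $\overline\Gamma$ is good, so is this subgroup. The class of the central extension is then inflated from a finite quotient, and it vanishes on a further finite index subgroup. So a finite index subgroup of $\widetilde\Gamma$ meets $\bT[d]$ trivially, and $\Bir(X)$ virtually lifts.

Suppose that $X$ is hyperk\"ahler, of Picard number $\rho$. The Beauville--Bogomolov form on $N$ has signature $(1,\rho-1)$. If $\rho\leq2$, then $\overline\Gamma$ is virtually cyclic and hence good. If $\rho\geq3$, then $\overline\Gamma$ is a geometrically finite subgroup of $\mathrm O(N)$ \cite[Theorem~A]{Kik}. Up to finite index, $\mathrm O(N)$ is a standard arithmetic lattice in $\mathrm{SO}(1,\rho-1)$.

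Such lattices virtually retract onto their geometrically finite subgroups \cite[Theorem~1.4]{BHW}. They are also good: see \cite[Theorem~1.10]{BHW} and \cite[Proposition~3.8]{MZ}, and for the non-cocompact case the proof of \cite[Theorem~1.5]{CRZ}. Finally, goodness is invariant under commensurability and passes to virtual retracts of residually finite groups \cite[Lemma~3.1]{MZ}. Hence $\overline\Gamma$ is good.\qed

\subsection{Examples showing sharpness}

\subsubsection{The finite kernel}
Filip and Tosatti construct a Calabi--Yau manifold with an action of $(\bZ/2\bZ)^2$ that does not lift \cite[\S3.3]{FT}. So one cannot take $d=1$ in Theorem~\ref{thm:finite}, and a finite index subgroup is needed in Theorem~\ref{thm:fg}. Their other example there shows that Theorem~\ref{thm:finite} fails if the lifts must be defined over the ground field $\bQ$.

\subsubsection{Finite generation}
The group $\mathrm{SO}(3)$ acts on $\bP^1$ and preserves a measure. It has no proper subgroup of finite index. It contains a Klein four-group whose generators have anticommuting lifts to $\cU=\bC^2\smallsetminus\{0\}$. So it does not virtually lift, and finite generation cannot be dropped from Theorem~\ref{thm:fg}.

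\subsubsection{Means}
If $\gamma\in\Bir(Z)$ has finite order $q$, then by Hilbert's Theorem~90 every $q$-th root of unity is of the form $\gamma^*f/f$. So roots of unity must be factored out in Theorem~\ref{thm:mean}. On $\bP^1$, the map $\gamma(z)=2z$ satisfies $\gamma^*z/z=2$. So that theorem fails for $\bP^1$, even though Theorem~\ref{thm:finite} holds for it.

\end{document}
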